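# Trion order and continuity of the quantum phase transition of attractive SU(N) Dirac fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the half-filled attractive SU($N$) Hubbard model on the honeycomb lattice has no first-order quantum phase transition, for every $N\ge3$. The charge-density-wave (CDW) order parameter is a continuous function of the coupling and rises from zero to saturation. The ground-state energy is continuously differentiable, so for $N=3$ the on-site trion density has no jump. A disordered ground state never coexists with the CDW, and the CDW states have no pairing order. For $N=3$, continuity had been inferred from Monte Carlo simulations of finite lattices. The proof combines a Lee–Yang property of a periodically driven model with a sum rule that requires a third color. The critical coupling and the critical exponents are not determined here.

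## I. Introduction

Ultracold fermions with several hyperfine states, or colors, realize Hubbard models with SU($N$) symmetry. With three colors, an attraction can produce either a color superfluid or three-body bound states called trions [1]. On a half-filled bipartite lattice, the trions can order into a CDW.

Xu *et al.* [2] simulated the SU(3) model on honeycomb lattices of linear size up to 12. They reported a continuous semimetal–CDW transition at $U_c/t=-1.52(2)$, with exponents that disagree with the expected Gross–Neveu–Yukawa values. Anomalous exponents can signal a weakly first-order transition, which finite lattices cannot exclude. On the Bethe lattice, dynamical mean-field theory does predict a jump of the CDW order parameter [3].

Rigorous work has so far left the transition itself open. Yoshida and Katsura [4] proved CDW order for $N\ge3$ when the sublattices differ macroscopically in size. The weakly coupled semimetal was constructed for two colors [5]. Ordered phases are accessible near a classical limit [6], and were recently established in the strongly coupled SU(2) Hubbard model [7] and in lattice Gross–Neveu models [8]. Rayudu *et al.* [9] proved a Lee–Yang theorem for fermions, which concerns nonzero fields. Continuity at the critical point is known for classical and quantum Ising models [10,11], through random-current representations. We know of no corresponding theorem for a finite-dimensional Hubbard model.

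This work proves such a theorem for all $N\ge3$, without assuming weak or strong coupling. As in Ref. [10], there are two tasks: to bound fluctuations uniformly in the coupling, and to exclude coexistence of ordered and disordered states. The main new idea concerns the second. Weak oscillating imaginary fields preserve the Lee–Yang property. We show that they can generate an effective perturbation that penalizes static order, and that coexistence would then violate analyticity.

## II. Model

Set $t=1$ and $u=-U\ge0$. Let $\varepsilon_x=\pm1$ on sublattices $A$ and $B$, and define

$$s_{x\alpha}=\varepsilon_x(n_{x\alpha}-\tfrac12),\qquad s_x=\frac1N\sum_\alpha s_{x\alpha},\qquad S=\frac12\sum_xs_x .$$

The Hamiltonian is

$$H=K-uV,\qquad K=-\sum_{\langle xy\rangle,\alpha}(c^\dagger_{x\alpha}c_{y\alpha}+\mathrm{H.c.}),\qquad V=\sum_{x,\,\alpha<\beta}s_{x\alpha}s_{x\beta}. \tag{1}$$

Let $\mathcal G=\mathcal G(u)$ be the set of translation-invariant infinite-volume states with minimal energy per site $e(u)$. It is compact and convex, and contains the ergodic components of its members. It also contains the translation-invariant limits of half-filled ground states on tori [4].

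We use three standard facts about even observables [12,13].

- Each $\omega\in\mathcal G$ is represented by a zero-energy vector $\Omega$ of a nonnegative Hamiltonian, again denoted $H$.
- The real-time dynamics obeys Lieb–Robinson bounds. Hence spectral measures converge weakly when states, observables and couplings converge.
- Subtracting $\delta>0$ times the sum of translates of a Hermitian quasi-local $O$ lowers the energy per cell by $\delta\max_{\mathcal G}\omega(O)+o(\delta)$.

The CDW order parameter is the staggered density selected by an infinitesimal field,

$$m(u)=\max_{\omega\in\mathcal G}s(\omega),\qquad s(\omega)=\frac12\sum_{x\in\rm cell}\omega(s_x).$$

The structure-factor order parameter of Ref. [2] satisfies $D\le Nm$, by the Cauchy–Schwarz inequality over large blocks.

For Hermitian $A$, let $\mu_A$ be the spectral measure of $H$ in the vector $A\Omega$, and put

$$M_k(A)=\int E^k d\mu_A,\qquad \chi_A(\nu)=\int\frac{E\,d\mu_A}{E^2+\nu^2},\qquad q_A=\mu_A(\{0\}).$$

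The static density correlation is

$$q(\omega)=\frac12\sum_{x\in\rm cell}q_{s_x}\ \ge\ s(\omega)^2 .$$

It is the long-time limit of the imaginary-time autocorrelation, and it vanishes in a disordered state.

**Theorem.** *Let $N\ge3$.*

*(a) The function $m$ is continuous on $[0,\infty)$, with $m(0)=0$ and $m(u)\to\frac12$ as $u\to\infty$. In particular, $u_c=\inf\{u:m(u)>0\}$ is finite, and $m(u)\to0$ as $u\to u_c$.*

*(b) Every $\omega\in\mathcal G(u)$ satisfies $q(\omega)\ge m(u)^2$.*

*(c) The energy $e(u)$ is continuously differentiable for $u>0$.*

*(d) All periodic ground states with mean staggered density $m(u)$ have the same one-body density matrix, and all their pair amplitudes vanish. When $m(u)=0$, this covers every periodic ground state.*

Throughout, $C$ denotes constants independent of the volume.

## III. Trion formation

Let $\bar s_r$ be the average of $s_x$ over an $r\times r$ rhombus of cells, with $r$ a power of two. Write $\|A\|_E=\|\mathbf 1(H<E)A\Omega\|$. Appendix D proves the following estimate.

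**Proposition 1.** *For each $u$ there is a U($N$)-invariant state $\omega_+\in\mathcal G$ with $s(\omega_+)=m$ in which*

$$\omega_+\big[(\bar s_r-m)^2\big]\le Cr^{-2/5},\qquad \|s_x-m\|_E\le\zeta\big((1+u)E\big). \tag{2}$$

*The constant $C$ and the function $\zeta$ depend only on $N$, and $\zeta(0^+)=0$. In particular, $q(\omega_+)=m^2$.*

This turns local order at strong coupling into long-range order. Up to a constant, $H=uH_1+K$ with $H_1=\frac12\sum_xn_x(N-n_x)$. Write $K=\sum_dK_d$, where $[H_1,K_d]=dK_d$. A hop from a site with $n$ particles to one with $n'$ particles has $d=n-n'-1$. The Schrieffer–Wolff generator $G=u^{-1}\sum_{d\ne0}K_d/d$ gives

$$e^GHe^{-G}=uH_1+K_0+\tfrac12[G,K+K_0]+O(u^{-2})\ \text{per site}.$$

In the transformed state, let $p$ be the density of sites that are neither full nor empty. Let $w$ be the fraction of bonds joining a full site to an empty one.

The term $K_0$ contributes at least $-Cp$. For $N\ge3$, the only second-order process among full and empty sites is a hop followed by its reverse. It contributes $-N/[(N-1)u]$ per full–empty bond. With $\gamma=3N/[2(N-1)]$, the energy per site is therefore at least

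$$(u-C)p-C\sqrt p/u-\gamma w/u-C/u^2 .$$

Comparison with the perfect CDW, for which $p=0$ and $w=1$, yields

$$e(u)=-\frac{N(N-1)}8u-\frac\gamma u+O(u^{-2}),\qquad w=1-O(1/u). \tag{3}$$

The transformation changes local expectations by $O(1/u)$. Thus $\omega_+(\bar s_r^2)\to\frac14$ for each fixed $r$, and Eq. (2) gives $m\to\frac12$.

Using $\omega\in\mathcal G(u)$ as a trial state at coupling $u/2$, Eq. (3) also gives

$$0\le-\omega(K)\le C/(1+u)\quad\text{per site}. \tag{4}$$

Equations (3) and (4) do not rely on Proposition 1.

For $N=3$, the probability that a site is full or empty is $\frac14$ plus the density of $V$. By part (c), every particle–hole symmetric ground state has the same, continuous triple occupancy

$$P(3)=\frac18-\frac{e'(u)}2=\frac12-\frac9{8u^2}+o(u^{-2}).$$

The expansion follows from Eq. (3) and the concavity of $e$. It confirms the two-site estimate of Ref. [2].

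## IV. The CDW phase transition

Fix $u>0$. Label modes by $i=(x,\alpha)$, with unit vectors $e_{x\alpha}$, and define

$$Q(A)=\sum_{ij}\varepsilon_iA_{ij}(c_i^\dagger c_j-\tfrac12\delta_{ij}),\qquad Q_v=Q(vv^\dagger).$$

Let $\mathcal C$ be the smallest uniformly closed convex cone of functions on $\mathcal G$ that contains:

1. $\pm1$, $\pm\omega(s_{x\alpha}s_{x\beta})$, and $\pm\omega(O)$ for every local Hermitian hopping $O$ between the two sublattices;
2. $\mathrm{Re}\,\omega(Q_vQ_w)$, for finitely supported $v$ and $w$ of two different colors;
3. $-\chi_A(\nu)$, for $\nu>0$ and $A$ a real combination of the $s_{x\alpha}$ at one site.

Call a function $\varphi$ on $(0,\infty)$ *extendable* if there is a harmonic function $\Phi$ on $\mathrm{Re}\,h>0$ with $\Phi(h)\le\varphi(\mathrm{Re}\,h)$ and equality for real $h$. Extendable functions are real analytic. By Harnack's theorem, their locally uniform limits are extendable.

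**Proposition 2** (Appendix B). *For every $\psi\in\mathcal C$, the function $\varphi_\psi(h)=\sup_{\mathcal G}[hs(\omega)+\psi(\omega)]$ is extendable.*

**Proposition 3** (Appendix C). *For $T=s_{x\alpha}-s_{x\beta}$, one has $q_T=0$ in every $\omega\in\mathcal G$.*

Call $\psi$ *two-sided* if both $\psi$ and $-\psi$ lie in $\mathcal C$. If a sum of elements of $\mathcal C$ is two-sided, so is each term. The same holds for a uniformly convergent integral of a continuous family in $\mathcal C$.

We now show that $-q$ is a monotone limit of elements of $\mathcal C$. It suffices to consider $x$ on sublattice $A$. Lattice inversion followed by $c_x\to\varepsilon_xc_x^\dagger$ exchanges the sublattices and preserves $H$ and $\mathcal C$.

### A. Moments of the color fluctuations

For $A$ as in item 3, $M_0(A)$ and $M_1(A)=\frac12\omega([A,[H,A]])$ are two-sided by item 1. Hence

$$\rho_A(\nu)=M_1(A)-\nu^2\chi_A(\nu)=\int\frac{E^3d\mu_A}{E^2+\nu^2}$$

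belongs to $\mathcal C$. All moments are bounded uniformly on $\mathcal G$, so, uniformly,

$$M_2(A)=\frac2\pi\int_0^\infty\rho_A\,d\nu,\qquad M_3(A)=\lim_{\nu\to\infty}\nu^2\rho_A . \tag{5}$$

Proposition 3 gives $M_0(T)=\frac2\pi\int_0^\infty\chi_T\,d\nu$. This integral converges uniformly by Dini's theorem. Thus each $\chi_T(\nu)$ is two-sided. By Eq. (5), so are $M_2(T)$ and $M_3(T)$.

### B. The role of the third color

Let $y$ run over the neighbors of $x$. Put $c_{Y\alpha}=3^{-1/2}\sum_yc_{y\alpha}$ and $s_{Y\alpha}=\frac12-c^\dagger_{Y\alpha}c_{Y\alpha}$. For $z=y$ or $z=Y$, define

$$k^z_\alpha=c^\dagger_{x\alpha}c_{z\alpha}+\mathrm{H.c.},\qquad j^z_\alpha=c^\dagger_{x\alpha}c_{z\alpha}-\mathrm{H.c.}$$

Take $v=\eta e_{x\alpha}+\sigma e_{z\alpha}/\eta$ with $\sigma\in\{\pm1,\pm i\}$. Then $Q_v$ equals $\eta^2s_{x\alpha}+\eta^{-2}s_{z\alpha}$ plus one of $\pm j^z_\alpha$ and $\pm ik^z_\alpha$. Apply item 2 to two colors, subtract the two-sided term of order $\eta^4$, and let $\eta\to\infty$. This gives

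$$\begin{aligned}
\omega(s_{x\alpha}s_{z\beta}+s_{z\alpha}s_{x\beta}\pm k^z_\alpha k^z_\beta)&\in\mathcal C,\\
\omega(s_{x\alpha}s_{z\beta}+s_{z\alpha}s_{x\beta}\pm j^z_\alpha j^z_\beta)&\in\mathcal C .
\end{aligned}\tag{6}$$

Next let $o^y_\alpha=\sum_{y'\ne y}(c^\dagger_{y\alpha}c_{y'\alpha}+\mathrm{H.c.})$. Take $v=e_{y\alpha}\pm\eta\sum_{y'\ne y}e_{y'\alpha}$ and $w=e_{y\beta}$. Subtracting the on-site term, dividing by $\eta$ and letting $\eta\downarrow0$ shows that $\omega(o^y_\alpha s_{y\beta})$ is two-sided for $\beta\ne\alpha$.

The current is $J_\alpha=[H,s_{x\alpha}]=\sqrt3\,j^Y_\alpha$. Within one color,

$$\begin{aligned}
[J,s_x]&=-\sqrt3\,k^Y,&[J,[J,s_x]]&=-6(s_x+s_Y),\\
[J,s_y]&=-k^y,&[J,[J,s_y]]&=-2(s_x+s_y)+o^y .
\end{aligned}$$

For $T=s_{x1}-s_{x2}$, stationarity gives

$$M_3(T)=\tfrac12\,\omega\big([J_1-J_2,[J_1-J_2,H]]\big).$$

The contribution of $K$ is a hopping between the sublattices. Evaluating that of $V$, we find, up to two-sided terms,

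$$\frac{M_3(T)}u=3F^Y+\sum_yF^y+\sum_{\alpha\le2<\beta}\omega\Big(3s_{Y\alpha}s_{x\beta}+\sum_ys_{x\alpha}s_{y\beta}\Big), \tag{7}$$

where $F^z=\omega(s_{x1}s_{z2}+s_{z1}s_{x2}+k^z_1k^z_2)$.

Every term on the right lies in $\mathcal C$, and the left side is two-sided. The last sum is nonempty because $N\ge3$. Permuting colors, we conclude that $\omega(s_{Y\alpha}s_{x\beta})$ is two-sided for all $\alpha\ne\beta$. By Eq. (6), so is $\omega(J_1J_2)$.

Now put $A=s_{x1}+s_{x2}$. Then

$$M_2(A)=M_2(T)-4\omega(J_1J_2)$$

is two-sided. By Eq. (5), so are all $\rho_A(\nu)$ and $\chi_A(\nu)$. Hence, for $\lambda>0$,

$$\frac2\pi\int_\lambda^\infty\chi_A\,d\nu-M_0(A)=-\frac2\pi\int\arctan\frac\lambda E\,d\mu_A\ \in\ \mathcal C .$$

As $\lambda\downarrow0$, this increases to $-q_A$, which equals $-4q_{s_x}$ by Proposition 3.

### C. Absence of coexistence

Suprema commute with increasing limits, and every $\varphi_\psi$ is $\frac12$-Lipschitz. Proposition 2 therefore shows that

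$$\varphi(h)=\sup_{\omega\in\mathcal G}\,[hs(\omega)-q(\omega)]$$

is real analytic for $h>0$. For $h\ge2m$,

$$hs-q\le hs-s^2\le hm-m^2,$$

and $\omega_+$ attains equality. By analyticity, $\varphi(h)=hm-m^2$ for all $h>0$. Letting $h\downarrow0$ gives $q(\omega)\ge m^2$ for every ground state. At $u=0$ the free Dirac sea has $m=0$, so the inequality is trivial there. This proves (b).

### D. Continuity

Let $u_n\to u$. Pass to any subsequence along which $\omega_+(u_n)\to\omega$ and $m(u_n)\to m'$. Then $\omega\in\mathcal G(u)$, so

$$0\le m'=s(\omega)\le m(u).$$

The second bound in Eq. (2) is uniform in $n$, so it passes to the limit and gives $q(\omega)=m'^2$. Part (b) then gives $m'\ge m(u)$. Together with Sec. III, this proves (a).

For (c), let $u_n$ approach $u$ from either side. By concavity, the two one-sided derivatives of $e$ are minus the densities of $V$ in the corresponding limit states. Both states have $s=m(u)$, by (a). Part (d), proved in Appendix E, shows that they have the same kinetic energy. Their total energies also agree, so the two derivatives coincide. A differentiable concave function has a continuous derivative. ∎

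## V. Conclusions and outlook

For every $N\ge3$, the CDW order parameter and the interaction energy vary continuously from the free Dirac sea to the saturated CDW. The anomalous exponents of Ref. [2] therefore cannot come from a weakly first-order transition. Their origin remains open.

We have not proved that $u_c>0$. This is the weak-coupling stability of the semimetal, proved in Ref. [5] for two colors and seen numerically for three [2]. The theorem holds wherever the transition lies. Monotonicity of $m$ and the equality $D=Nm$ are also left open.

## Appendix A: The Lee–Yang property

A Lee–Yang theorem for interacting fermions was proved in Ref. [9]. We need a version for time-dependent non-Hermitian generators, and derive it by the method of Lieb and Sokal [14]. Call a generator *admissible* if

$$\mathcal L=\text{const}+Q(A)+\sum_j\kappa_jQ_{v_j}Q_{w_j},\qquad \kappa_j\ge0,\quad A+A^\dagger>0 .$$

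Hermitian hopping between the sublattices corresponds to anti-Hermitian $A$, as do imaginary potentials. Hence $-H+hS$ is admissible for $\mathrm{Re}\,h>0$.

**Lemma.** *Let $\mathcal L(\tau)$ be admissible and continuous in $\tau$, with $A$ analytic in a parameter that ranges over a complex domain. Then*

$$\mathrm{Tr}\Big[\prod_l(1+z_lQ_{f_l})\ \mathcal Te^{\int_0^\beta\mathcal L\,d\tau}\Big]$$

*either vanishes identically or has no zeros with the parameter in that domain and all $\mathrm{Re}\,z_l>0$. This holds for any vectors $f_l$ and any signs $\varepsilon_i$.*

*Proof.* Let $\Gamma(g)$ be the second quantization of a matrix $g$, so that $\mathrm{Tr}\,\Gamma(g)=\det(1+g)$. The operator $e^{Q(A)}$ is a nonzero multiple of $\Gamma(g)$ with $g=e^{\varepsilon A}$, and this $g$ satisfies $g^\dagger\varepsilon g>\varepsilon$.

Put $b=1-zv^\dagger\varepsilon v/2$. When $b\ne0$,

$$1+zQ_v=b\,\Gamma(g),\qquad g=1+\frac zb\,\varepsilon vv^\dagger,\qquad g^\dagger\varepsilon g-\varepsilon=\frac{2\,\mathrm{Re}\,z}{|b|^2}\,vv^\dagger .$$

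Consider a product of such factors, with all $\mathrm{Re}\,z>0$ and at least one exponential. Its matrix obeys $g^\dagger\varepsilon g>\varepsilon$, so $-1$ is not an eigenvalue. Writing $\varepsilon v=(1+g)w$, we obtain

$$\mathrm{Re}\,\frac{\mathrm{Tr}[Q_v\Gamma(g)]}{\mathrm{Tr}\,\Gamma(g)}=\frac12w^\dagger(g^\dagger\varepsilon g-\varepsilon)w\ge0 .$$

Inserting one more factor $1+zQ_v$ thus multiplies the trace by $1+z\rho$ with $\mathrm{Re}\,\rho\ge0$. This number is nonzero. The inequality for $\rho$ extends by continuity to points where some $b$ vanishes. Induction on the number of insertions shows that the trace never vanishes.

The Lieb–Sokal lemma states that if two polynomials $p$ and $f$ have no zeros when all variables have positive real part, then $p(\partial)f$ has the same property or vanishes identically. Apply it to the invertible operators $1+\kappa\partial_z\partial_{z'}$, and let $z,z'\to0$. This produces the factors $1+\kappa Q_vQ_w$. Hurwitz's theorem, applied to this limit and to the Trotter limit, completes the proof. ∎

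## Appendix B: The periodically driven model

We prove Proposition 2. Since $|\varphi_\psi-\varphi_{\psi'}|\le\sup|\psi-\psi'|$, it suffices to treat finite sums

$$\psi=\omega(W_0)-\sum_jw_j\chi_{A_j}(\nu_j),\qquad w_j\ge0,$$

where $W_0$ is Hermitian and comes from items 1 and 2. Let $W$ be the sum of its translates.

Choose an $R\times R$ supercell. Give each term $j$ and each cell $n$ of the supercell a distinct rational frequency $\nu_{jn}$ near $\nu_j$. Repeat this pattern on an $L\times L$ torus, and let $P$ be a common time period. Define

$$\mathcal L(\tau)=-H+aX(\tau)+a^2(hS+W),\qquad X=i\sum_{j,n}\sqrt{2w_j}\,\sin(\nu_{jn}\tau)A_{jn},$$

where $A_{jn}$ is the translate of $A_j$ to cell $n$.

This generator is admissible for $\mathrm{Re}\,h>0$ and small $a>0$. Indeed, $Q_v^\dagger=Q_{\varepsilon v}$, and the on-site couplings $u+O(a^2)$ remain positive. Let $Z(h)$ be the trace of its evolution over a time $\beta$ that is a multiple of $P$.

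*Removing the drive.* Put $\mathcal DY=\partial_\tau Y+[H,Y]$. A periodic similarity transformation $e^{Y(\tau)}$ leaves $Z$ unchanged and replaces $\mathcal L$ by

$$\tilde{\mathcal L}=-H+\sum_{k\ge0}(-\mathrm{ad}_Y)^k\Big[\frac{aX+a^2(hS+W)}{k!}-\frac{\mathcal DY}{(k+1)!}\Big]. \tag{B1}$$

On a Fourier mode of frequency $\nu>0$, the inverse of $\mathcal D$ is

$$(i\nu+\mathrm{ad}_H)^{-1}O=-i\int_0^\infty e^{-\nu t}e^{itH}Oe^{-itH}dt,$$

and similarly for $\nu<0$. By the Lieb–Robinson bound, it preserves quasi-locality with tails that decay faster than any power. Choose $Y=aY_1+a^2Y_2$ with zero time average and

$$\mathcal DY_1=X,\qquad \mathcal DY_2=-\tfrac12\big([Y_1,X]-\overline{[Y_1,X]}\big),$$

where the bar denotes the time average. Then

$$\tilde{\mathcal L}=-H_{\rm eff}(h)+\mathcal R(\tau),\qquad H_{\rm eff}=H-a^2\big(hS+W-\tfrac12\overline{[Y_1,X]}\big).$$

Let $g(E)=E/(E^2+\nu^2)$. A single term of $X$ contributes $\frac12w_j[g(\mathrm{ad}_H)A,A]$ to $-\frac12\overline{[Y_1,X]}$. Its ground-state expectation is $-w_j\chi_A(\nu)$.

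Cross terms survive the time average only between equal frequencies, hence between cells at least $R$ apart. These terms and the detuning contribute at most $\eta$ per cell in norm, where $\eta$ can be made arbitrarily small. Denoting the lowest eigenvalue by $E_0$, we obtain

$$\frac{E_0(H)-E_0(H_{\rm eff}(h))}{a^2L^2}=\varphi_\psi(h)+O(\eta)+o(1) \tag{B2}$$

as $L\to\infty$ and then $a\to0$, locally uniformly in real $h$.

*The remainder.* Truncate the terms of $Y$ and $H_{\rm eff}$ at radius $\ell=a^{-1/20}$. The resulting errors are smaller than any power of $a$, and we include them in $\mathcal R$.

A $k$-fold commutator of $Y$ with one local term is a sum of terms supported on $O(k\ell^2)$ sites. Their norms add up to at most $k!(Ca\ell^4)^k$ times the norm of the original term. Hence the series (B1) converges.

The norms of the terms of $\mathcal R$ and $\partial_\tau\mathcal R$, weighted by support size, add up to $O(a^3\ell^{10})=o(a^2)$ per cell. Write $\tilde{\mathcal L}=-G+iG'$ with $G$ and $G'$ Hermitian. For real $h$ it follows that

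$$\|\mathcal R\|+\|\partial_\tau G\|+\|[G,G']\|=o(a^2)L^2 . \tag{B3}$$

The bound on $\|\mathcal R\|$ also holds locally uniformly for complex $h$. It gives

$$|Z(h)|\le4^{NL^2}\exp\big\{-\beta E_0(H_{\rm eff}(\mathrm{Re}\,h))+\beta\,o(a^2)L^2\big\}. \tag{B4}$$

*The lower bound.* Let $h$ be real. Then $\mathcal L(-\tau)=\mathcal L(\tau)^\dagger$. The evolution over $[-P/2,P/2]$ is therefore $\mathcal U\mathcal U^\dagger$, where $\mathcal U$ is the evolution over $[0,P/2]$. Hence $Z\ge\|\mathcal U\|^{2\beta/P}$.

Moreover, $Y(-\tau)=-Y(\tau)^\dagger$, so $e^Y$ is unitary at $\tau=0$ and $\tau=P/2$. We may thus compute $\|\mathcal U\|$ with $\tilde{\mathcal L}$.

Evolve a ground vector $\phi$ of $H_{\rm eff}$ with $\tilde{\mathcal L}$. In terms of normalized expectations,

$$\frac d{d\tau}\ln\|\phi\|=-\langle G\rangle,\qquad \frac d{d\tau}\langle G\rangle=-2\,\mathrm{Var}\,G+\langle\partial_\tau G\rangle+i\langle[G,G']\rangle .$$

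By Eq. (B3), $\langle G\rangle\le E_0(H_{\rm eff})+o(a^2)L^2$ throughout the half period. Therefore

$$Z(h)\ge\exp\big\{-\beta E_0(H_{\rm eff}(h))-\beta\,o(a^2)L^2\big\}. \tag{B5}$$

In particular, $Z$ does not vanish identically. By the Lemma,

$$\frac{\beta^{-1}\ln|Z(h)|+E_0(H)}{a^2L^2}$$

is harmonic for $\mathrm{Re}\,h>0$. Let $\beta\to\infty$, $L\to\infty$, $a\to0$ and $\eta\to0$, in this order and along subsequences. Equations (B2), (B4) and (B5), with Harnack's theorem, give the required harmonic extension of $\varphi_\psi$. ∎

## Appendix C: Auxiliary fields and the absence of static color order

We prove Proposition 3, beginning with a bound of the Kubo–Kishi type [15]. Put $L_{x\alpha\beta}=i(c^\dagger_{x\alpha}c_{x\beta}-\mathrm{H.c.})$. Up to a constant, the interaction equals $\frac u2\sum_{x,\alpha<\beta}L_{x\alpha\beta}^2$.

Decouple each square with a Gaussian field, in the color-flip channel used in Ref. [2]. The weights are $\det(1+\prod_ke^{X_k})$, with real $X_k$ satisfying $\varepsilon X_k\varepsilon=-X_k^T$. Such determinants are nonnegative [16].

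Shifting $L_{x\alpha\beta}$ by a real constant multiplies each weight by a phase, so it cannot increase the partition function. Completing the square and rotating colors gives, in any finite box,

$$E_0\Big(H-\sum_xb_xT_x\Big)\ge E_0(H)-\sum_x\frac{b_x^2}{2u}.$$

Choosing $b_x=u\varrho(T_x)$ shows that every state $\varrho$ satisfies

$$\varrho(H)-E_0(H)\ge\frac u2\sum_x\varrho(T_x)^2 . \tag{C1}$$

We next convert static fluctuations into expectation values by a measurement. A similar device appears in Ref. [17].

Let $\bar T_x$ be the real-time average of $T_x$ over $[0,\tau]$, computed in a box of radius $R$ around $x$. For large $R$, it lies within $1/\tau$ of the true average. Consequently

$$\|\bar T_x\|\le1,\qquad \|[H,\bar T_x]\|\le3/\tau,\qquad \omega(\bar T_x^2)\ge q_T-2/\tau .$$

Restrict $\omega$ to a large box, where its excess energy is subextensive. On a sublattice of spacing $3R$, apply the measurement operators $\cos(\frac\pi4-\xi_x\bar T_x)$, with outcomes $\xi_x=\pm1$. Each measurement costs at most $6/\tau$ in mean energy. The conditional states $\varrho_\xi$ obey

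$$\mathbb E\,[\xi_x\varrho_\xi(\bar T_x)]=\omega(\bar T_x\sin2\bar T_x)\ge\tfrac12\omega(\bar T_x^2).$$

Averaging $\varrho_\xi$ over the real-time evolution on $[0,\tau]$ preserves its energy. The averaged state gives $T_x$ the expectation $\varrho_\xi(\bar T_x)+O(1/\tau)$. In the limit of a large box, Eq. (C1) yields

$$q_T\le C/\sqrt{u\tau}+C/\tau .$$

Letting $\tau\to\infty$ completes the proof. ∎

## Appendix D: Estimation of the density fluctuations

We prove Proposition 1. The argument uses fermionic reflection positivity [18,19] and adapts the commutator proof of infrared bounds [20].

*The state.* Consider the Gibbs state of $H-hS$ on a torus, with $0<h\le1$. Temporarily restore a complex hopping $t$. The generator is admissible in the strip $|\mathrm{Im}\,t|<h/(6N)$.

By the Lemma, $\langle\prod_{l\le n}(1+Q_{f_l})\rangle$ is a product of $n$ successive ratios, each analytic in the strip with positive real part. By Harnack's inequality, each ratio is locally bounded by a constant times its modulus at $t=0$. The expectation is therefore locally bounded, uniformly in the volume.

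Its Taylor coefficients at $t=0$ involve only connected clusters of bonds, so they are the same on all large tori. By Vitali's theorem, the infinite-volume limit exists for every real $t$. It is independent of the shape of the torus and of the boundary signs.

These products span the local number-conserving observables. The limit state $\omega_{\beta,h}$ thus has U($N$) symmetry and all lattice symmetries that preserve the sublattices.

Let $\omega_+$ be a limit point as $h\downarrow0$ and $\beta h\to\infty$, with integer $\beta$. The Gibbs variational principle gives $\omega_+\in\mathcal G$ and $s(\omega_+)=m$.

*One mirror line.* Fix a line that perpendicularly bisects a row of bonds. Choose a rectangular torus that this line and an opposite one cut into mirror halves, with $x\leftrightarrow\bar x$. Reverse the sign of the hopping across the second cut.

Let $\Theta$ be the antilinear $*$-homomorphism from the left algebra to the right algebra defined by $\Theta(c_{x\alpha})=i\varepsilon_xc^\dagger_{\bar x\alpha}$. Then

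$$H-hS=H_{\rm L}+\Theta(H_{\rm L})\mp i\sum_ja_j\Theta(a_j),$$

with one common sign. Here $a_j$ runs over the creation and annihilation operators on the edges of the left half.

For even $F$ and $F'$, one has $\mathrm{Tr}[F\Theta(F')]=\mathrm{Tr}_{\rm L}F\ \overline{\mathrm{Tr}_{\rm L}F'}$, while odd terms have zero trace. For even $n$,

$$\prod_{k=1}^n[\pm ia_k\Theta(a_k)]=a_1\cdots a_n\,\Theta(a_1\cdots a_n).$$

The Dyson expansion in the cut bonds therefore gives

$$Z=\sum_n\frac1{n!}\sum_{j_1\dots j_n}\int|\Xi_n|^2d^n\tau=\|\Xi\|^2,\qquad \Xi_n=\mathrm{Tr}_{\rm L}\,e^{-\beta H_{\rm L}}\mathcal T[a_{j_1}(\tau_1)\cdots a_{j_n}(\tau_n)].$$

The functions $\Xi_n$ are antisymmetric, so $\Xi$ is a vector in a fermionic Fock space. Inserting a time-smeared $a_j$ on the left acts on $\Xi$ as an annihilation operator. Its mirror image acts in the same way on the bra.

Divide $[0,\beta]$ into windows $I$ of length $\tau_0=2^{-k}$. For real, finitely supported $g_x$ on the sites just left of the line, define

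$$B_{xI}=\frac{\varepsilon_x}{N\tau_0^2}\sum_\alpha\int_I\!\int_Ic^\dagger_{x\alpha}(\tau)c_{x\alpha}(\tau')\,d\tau\,d\tau',\qquad B=\sum_{x,I}g_xB_{xI}.$$

Under time ordering, $\Theta B_{xI}=B_{\bar xI}$. The insertion $B$ acts on $\Xi$ as $\Pi=\sum_p\lambda_pd_pd'_p$, where the $d_p$ and $d_p'$ annihilate orthonormal modes and $|\lambda_p|=|g_x|/(N\tau_0)$. Normalize $\Xi$. Since $[\Pi,\Pi^\dagger]\le\sum_p\lambda_p^2$,

$$\begin{aligned}
\langle\mathcal T(B-\Theta B)^2\rangle&=2\,\mathrm{Re}\langle\Xi,\Pi^2\Xi\rangle-2\|\Pi\Xi\|^2\\
&\le\|\Pi^\dagger\Xi\|^2-\|\Pi\Xi\|^2\le\frac\beta{\tau_0}\,\frac{\|g\|_2^2}{\tau_0^2}.
\end{aligned}\tag{D1}$$

From here on, constants depend only on $N$. Take $\kappa=(1+u)\tau_0$ small. For $|\tau|\le\tau_0$, the $n$th term of the commutator series for $c_x(\tau)$ has range $n$ and norm at most $(C\kappa)^n$.

Thus $b_x=\mathcal TB_{xI}$, for a window centered at zero, is Hermitian and satisfies $\|b_x-s_x\|\le C\kappa$. Within one window, $\mathcal T[B_{xI}B_{yI}]$ differs from $b_xb_y$ by anticommutator terms of norm at most $C2^{-|x-y|}$. For different windows, the time ordering factorizes exactly.

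Let $\mu$ be the thermal spectral measure of $\sum_xg_x(b_x-b_{\bar x})$. Equation (D1) gives

$$\sum_{l=0}^{\beta/\tau_0-1}\int e^{-l\tau_0E'}d\mu(E')\le C\|g\|_2^2/\tau_0^2 .$$

For $E'<E$, the sum of exponentials is at least $(1-e^{-\beta E})/(\tau_0E)$. Passing to $\omega_+$, we obtain for every mirror line

$$\Big\|\sum_xg_x(b_x-b_{\bar x})\Big\|_E\le C\|g\|_2\sqrt{\epsilon/\kappa},\qquad \epsilon=(1+u)E . \tag{D2}$$

*Summing over lines.* Write $\bar s_r-\bar s_{2r}=\sum_xf_xs_x$, so that $\sum_xf_x=0$ and $|f_x|\le C/r^2$. By equalizing first along rows and then along columns, $f$ is the divergence of a bond flow of size $O(1/r)$.

The bonds of this flow lie on $O(r)$ mirror lines, and $\|g\|_2\le Cr^{-1/2}$ on each line. Equation (D2) and the triangle inequality give

$$\|\bar s_r-\bar s_{2r}\|_E\le C\kappa+C\sqrt{r\epsilon/\kappa}.$$

All bonds have the same kinetic energy in $\omega_+$. Equation (4) therefore bounds the first moment:

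$$M_1(\bar s_r-\bar s_{2r})\le\frac C{1+u}\sum_{\langle xy\rangle}(f_x+f_y)^2\le\frac C{(1+u)r^2}.$$

The component with energy at least $E$ thus has norm at most $C/(r\sqrt\epsilon)$. Choosing $\epsilon=r^{-8/5}$ and $\kappa$ of order $r^{-1/5}$ yields

$$\|(\bar s_r-\bar s_{2r})\Omega\|\le Cr^{-1/5}.$$

Almost every ergodic component of $\omega_+$ has $s=m$, because $m$ is maximal. The mean ergodic theorem gives $\bar s_r\Omega\to m\Omega$. Summing over dyadic scales proves the first bound in Eq. (2).

Finally, a flow from $x$ to the rhombus gives

$$\|s_x-m\|_E\le C\kappa+C_r\sqrt{\epsilon/\kappa}+Cr^{-1/5}.$$

Taking $r$ large, then $\kappa$ small, and then $\epsilon$ small proves the second bound. ∎

## Appendix E: Absence of the pairing order

Part (d) is an analogue of the Vafa–Witten theorem [21]. Let $O$ be a periodic sum of local Hermitian number-conserving bilinears. For $\delta>0$, the generator $-H+\delta(S+\lambda O)$ is admissible in a disc $|\lambda|<\lambda_0$ that does not depend on $\delta$.

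By the Lemma, $\ln|Z|$ is harmonic in this disc. It is bounded above by its value at $\mathrm{Re}\,\lambda$. Take the zero-temperature, infinite-volume and $\delta\to0$ limits as in Appendix B. It follows that

$$\max_\omega\,[s(\omega)+\lambda\,\omega(O)]$$

is differentiable at $\lambda=0$. Here the maximum is over ground states of the given period, and $\omega(O)$ is taken per cell. Thus all such states with $s=m$ give $O$ the same value as $\omega_+$ does.

To treat pairing, exchange $c_{x2}$ with $c^\dagger_{x2}$ and reverse the signs $\varepsilon_i$ of color 2. The generator $-H+\delta S$ remains admissible, and $c_{x1}c_{y2}$ becomes number conserving. Its expectation therefore equals that in $\omega_+$, which is zero.

The set of periodic ground states with $s=m$ is invariant under U($N$). Hence the matrix $\omega(c_{x\alpha}c_{y\beta})$ has vanishing off-diagonal entries in every unitary color basis, which forces it to vanish. ∎
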